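\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Positive mass and logarithmic Adams inequalities]
{A positive mass theorem and extremals for logarithmic Adams inequalities on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension $n\geq3$ the Dirichlet problem for $(-\Delta)^{n/2}$ has no maximum principle. We prove that its Green function nevertheless satisfies a positive mass theorem on every bounded open set: the regular part $H$ obeys
\[
\Delta_yH-(n-2)|\nabla_yH|^2\geq\tfrac{n-2}{2}\,e^{-2H}
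\]
on the diagonal. The proof applies products of positive definite kernels to a signed equilibrium distribution. We deduce that the critical logarithmic Adams inequality has an extremal function on every bounded open set, for every conformal metric of nonpositive scalar curvature, and under every perturbation below an explicit growth rate. This rate is sharp: on Lipschitz domains, a perturbation with this growth has a finite threshold which separates existence from nonexistence. We also show that on smooth domains of even dimension the polyharmonic mean field equation can blow up at its first critical value only from above. The corresponding existence and compactness statements are false on the planar disk.
\end{abstract}

\maketitle

{\small {\bf Keywords:} Adams inequality, extremal function, Green function, positive mass, mean field equation, blow up analysis, threshold.}

\section{Introduction}

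Let $\Omega\subset\R^n$ be a nonempty bounded open set, and let $X(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $H^{n/2}(\R^n)$. Thus $X(\Omega)=H_0^m(\Omega)$ when $n=2m$. We put
\[
P=\frac{2}{(n-1)!\,|\Sn|}(-\Delta)^{n/2},\qquad
\|u\|^2=\langle u,u\rangle=\int_{\R^n}uPu\,dx,
\]
so that $L(x)=\log\frac1{|x|}$ satisfies $PL=\delta_0$. Unless we say otherwise, $n\geq3$.

\medskip
\textbf{Adams inequality and its extremals.} In this normalization, the inequalities of Moser \cite{Mo} and Adams \cite{A} (see \cite{Ma} for odd $n$) read
\begin{equation}\label{adams}
\sup_{u\in X(\Omega),\ \|u\|\leq1}\int_\Omega e^{nu^2}dx<\infty .
\end{equation}
The supremum is attained on smooth domains. This is due to Carleson and Chang \cite{CC} and Flucher \cite{F} for $n=2$, to Lu and Yang \cite{LY} for $n=4$, and to DelaTorre and Mancini \cite{DM} for even $n$. Chen and Deng \cite{CD} determined the exact concentration level. Chen, Lu and Zhu \cite{CLZ} treated the whole of $\R^4$, and found that a lower order perturbation destroys the extremal once its coefficient passes a threshold. Related thresholds appear in \cite{MT,CJLZ}.

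For a test function concentrated at scale $\ep$, the integral in \eqref{adams} exceeds the concentration level by a term of order $1/\log(1/\ep)$. The coefficient of this term is a sum of squares, so the sign of the Green function plays no role in these existence theorems.

\medskip
\textbf{The logarithmic Adams inequality.} Since $2u\leq u^2/\|u\|^2+\|u\|^2$, inequality \eqref{adams} implies
\begin{equation}\label{logadams}
\sup_{u\in X(\Omega)}e^{-n\|u\|^2}\int_\Omega e^{2nu}dx<\infty .
\end{equation}
This is the form used in conformal geometry, and it is the Dirichlet counterpart of the Onofri--Beckner inequality \cite{B}. Its Euler--Lagrange equation is the case $\rho=1$ of the mean field equation
\begin{equation}\label{mf}
Pu=\rho\,\frac{e^{2nu}}{\int_\Omega e^{2nu}dx}\quad\text{in }\Omega,\qquad u\in X(\Omega).
\end{equation}
Equation \eqref{mf} says that $e^{4u}|dx|^2$ has constant $Q$-curvature, with total $Q$-curvature $\rho$ times that of the round sphere.

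For $n=2$ the existence of an extremal in \eqref{logadams} depends on the shape of the domain. There is none on the disk \cite{CLMP}, and Chang, Chen and Lin \cite{CCL} found a criterion for general domains. For smooth domains, Robert and Wei \cite{RW} ($n=4$) and Martinazzi and Petrache \cite{MP} (even $n$) proved that solutions of \eqref{mf} can blow up only when $\rho$ tends to a positive integer. This does not decide what happens at $\rho=1$.

\medskip
\textbf{The mass of the Green function.} Write the Green function of $P$ on $X(\Omega)$ as
\[
G(x,y)=\log\frac1{|x-y|}+H(x,y).
\]
The term of order $1/\log(1/\ep)$ is absent from \eqref{logadams}. For $n\geq3$ the first correction has order $\ep^2$, and its coefficient is a multiple of $\Delta_yH(x,x)$. This number plays the part that the mass plays in Schoen's solution of the Yamabe problem \cite{S}. Lin and Wei \cite{LW} identified it for Navier boundary conditions in $\R^4$, where the maximum principle for $\Delta$ gives its sign. Under Dirichlet conditions even $G$ may change sign \cite{GGS}, and we know of no earlier result on the sign of the mass in a general domain.

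\subsection{The main results and outline of the paper}

Our first result is that the mass is always positive.

\begin{theorem}\label{mass}
For every bounded open set $\Omega\subset\R^n$, $n\geq3$, and every $x\in\Omega$,
\[
\Delta_yH(x,x)-(n-2)|\nabla_yH(x,x)|^2\geq\frac{n-2}{2}\,e^{-2H(x,x)}.
\]
\end{theorem}

The constant is close to optimal. On the unit ball of $\R^{2m}$, Boggio's formula gives $G(0,y)=\int_{|y|}^1(1-s^2)^{m-1}s^{-1}ds$. At the center, the ratio of the two sides is then $2m\exp(-\sum_{j<m}1/j)$, which tends to $1.12\ldots$ as $m\to\infty$.

Theorem \ref{mass} is the infinitesimal form of a monotonicity formula, Theorem \ref{mono}, which remains valid at irregular boundary points. This allows us to prove existence of extremals with no assumption on the boundary.

\begin{theorem}\label{exist}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded open set. Let $\varphi$ be $C^2$ near $\overline\Omega$, and assume that the metric $e^{2\varphi}|dx|^2$ has nonpositive scalar curvature. Let $g:\R\to\R$ be continuous, with $g(t)=o(e^{(2n-2)|t|})$ as $|t|\to\infty$. Then
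\[
\sup_{u\in X(\Omega)}e^{-n\|u\|^2}\int_\Omega\big(e^{2nu}+g(u)\big)e^{n\varphi}dx
\]
is attained.
\end{theorem}

This covers all bounded open subsets of Euclidean and of hyperbolic space. There is no restriction on the sign or the size of $g$. To see that the exponent $2n-2$ is sharp, fix $0<q<2n$ and set
\[
S(\alpha)=\sup_{u\in X(\Omega)}e^{-n\|u\|^2}\int_\Omega\big(e^{2nu}-\alpha e^{qu}\big)dx .
\]

\begin{theorem}\label{threshold}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded Lipschitz domain. If $q<2n-2$, then $S(\alpha)$ is attained for every $\alpha\in\R$. If $2n-2\leq q<2n$, there is $\alpha^\ast\in(0,\infty)$ such that $S(\alpha)$ is attained for $\alpha<\alpha^\ast$, while for $\alpha>\alpha^\ast$ it is not attained and equals the concentration level $S_\infty$ in \eqref{Sinf}.
\end{theorem}

The last result concerns all solutions of \eqref{mf}.

\begin{theorem}\label{blow}
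Let $n\geq4$ be even and let $\Omega\subset\R^n$ be a smooth bounded domain. Let $u_k$ solve \eqref{mf} with $\rho=\rho_k\to1$, and assume $\|u_k\|_\infty\to\infty$. Along a subsequence, $u_k$ concentrates at one point $x_0\in\Omega$, at the scale $\ep_k\to0$ defined in \eqref{scale}, and
\begin{equation}\label{rate}
\lim_{k\to\infty}\frac{\rho_k-1}{\ep_k^2}=\frac{2}{n-2}\Delta_yH(x_0,x_0)\geq e^{-2H(x_0,x_0)}.
\end{equation}
Consequently the solutions of \eqref{mf} with $0\leq\rho\leq1$ are uniformly bounded, and there is $\delta>0$ such that \eqref{mf} is solvable for all $0\leq\rho<1+\delta$.
\end{theorem}

On the planar disk the opposite holds: the solutions blow up as $\rho\uparrow1$, and there is none for $\rho\geq1$ \cite{CLMP}.

Let us explain the main idea. After an inversion at the pole, the mass is a multiple of the variance of the logarithmic equilibrium distribution of the complement of $\Omega$. In the plane this distribution is harmonic measure, and its variance is obviously positive. For $n\geq3$ it is signed, and in general it is not a measure. However, it stays supported in the complement when it is multiplied by a smooth function. Its minimality therefore gives an inequality for the product of the logarithmic kernel with any Gaussian kernel. Using Schoenberg's representation of powers of the distance by Gaussians \cite{Sb} and the identity
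\[
\int_0^1s^a\log s\,da=s-1,
\]
we combine these inequalities so that the logarithm cancels. What is left is a lower bound for the variance.

The applications combine this estimate with known methods. These are the duality of Carlen and Loss \cite{CL}, the local analysis of Bianchi and Egnell \cite{BE}, and Poho\v{z}aev expansions as in \cite{ChLin,LW}. For the Laplacian, the Robin function was extended to irregular boundary points in \cite{FGM}.

\begin{remark}
The method uses the Hilbert structure and a single pole. It does not treat $W_0^{m,n/m}$ with $n\neq2m$, or the values $\rho=2,3,\ldots$ in \eqref{mf}. Nor does it settle the uniqueness of extremals, or the optimality of the ball, in \eqref{adams} or \eqref{logadams}.
\end{remark}

Section 2 proves the monotonicity formula and Theorem \ref{mass}. Section 3 bounds the functional along concentrating sequences, and Section 4 constructs the test functions which prove Theorem \ref{exist}. Theorems \ref{threshold} and \ref{blow} are proved in Sections 5 and 6. The known results that we use are stated in the Appendix. The letters $c$ and $C$ denote positive constants.

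\section{The positive mass theorem}

\subsection{Bubbles and the sphere}

For $f\in L^2_{loc}(\R^n)$ define $\G f=\G_\Omega f\in X(\Omega)$ by $\langle\G f,v\rangle=\int fv\,dx$ for all $v\in X(\Omega)$. Set
\[
E_\Omega(f)=\|\G_\Omega f\|^2,\qquad I(f)=\iint L(x-y)f(x)f(y)\,dx\,dy .
\]
If $\Omega\subset\Omega'$, then $\G_\Omega f$ is the orthogonal projection of $\G_{\Omega'}f$ on $X(\Omega)$. Hence
\begin{equation}\label{proj}
E_{\Omega'}(f)-E_\Omega(f)=\|\G_{\Omega'}f-\G_\Omega f\|^2\geq0 .
\end{equation}

For $z=(x,\ep)\in\R^n\times(0,\infty)$ and $c_n=2^n/|\Sn|$, let
\begin{gather*}
U_z(y)=-\tfrac12\log(\ep^2+|y-x|^2),\qquad f_z=c_n\ep^ne^{2nU_z},\\
\xi_z(y)=\frac{\big(2\ep(y-x),\ |y-x|^2-\ep^2\big)}{|y-x|^2+\ep^2}\in\Sn .
\end{gather*}
The stereographic map $\xi_z$ carries $f_z\,dy$ to the uniform probability measure $\sigma$ on $\Sn$. We have $L\ast f_z=U_z$, and
\begin{equation}\label{bub}
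\begin{gathered}
\ep\nabla_zf_z=nf_z\,\xi_z,\qquad\int|y-x|^2f_z\,dy=\frac{n\ep^2}{n-2},\\
I(f_z)=\int U_zf_z\,dy=\log\frac1\ep-\kappa_n,
\end{gathered}
\end{equation}
where $\kappa_n=\frac12\int\log(1+|y|^2)f_{(0,1)}dy$. Define
\[
u_z=\G f_z,\qquad T(z)=\|u_z\|^2=\int u_zf_z\,dy,\qquad
\varrho(z)=\varrho_\Omega(z)=\ep\,e^{T(z)+\kappa_n}.
\]
The functions $T$ and $\varrho$ are smooth, since $z\mapsto f_z\in L^2$ is smooth.

On the sphere we identify a function $\phi$ with the distribution $\phi\sigma$, and write
\[
I_S(\mu)=\iint\log\frac1{|\xi-\eta|}\,d\mu(\xi)\,d\mu(\eta).
\]
The potential of $\sigma$ is a constant $I_0$. Evaluating it at the north pole gives $I_0=\kappa_n-\log2$. The other facts we need about $I_S$ are in Lemma \ref{sphere}. In particular, $I_S\geq0$ on distributions of mass zero.

\subsection{The variance of a signed equilibrium distribution}

The next lemma is the key step. The parameter $\tau$ only serves to make the minimizer a function.

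\begin{lemma}\label{key}
Let $A\subset\Sn$ have positive measure and let $\tau>0$. Then
\[
\Lambda=\min\Big\{I_S(\phi)+\tau\int\phi^2d\sigma:\ \phi\in L^2(A),\ \int\phi\,d\sigma=1\Big\}
\]
is attained. The minimizer $\phi$, which may change sign, satisfies
\[
\Big|\int\xi\,\phi(\xi)\,d\sigma(\xi)\Big|^2\leq1-\tfrac12e^{-2\Lambda}.
\]
\end{lemma}

\begin{proof}
On the constraint set we have $I_S(\phi)=I_0+I_S(\phi-1)$. So the functional is continuous, convex and coercive there, and has a minimizer $\phi$. The quadratic form
\[
Q(\psi)=I_S(\psi)+\tau\int\psi^2d\sigma-\Lambda\Big(\int\psi\,d\sigma\Big)^2
\]
is nonnegative on all of $L^2(A)$, by homogeneity, and $Q(\phi)=0$. With $s=e^{2\Lambda}|\xi-\eta|^2$ it reads
\[
Q(\psi)=-\frac12\iint(\log s)\,\psi(\xi)\psi(\eta)\,d\sigma\,d\sigma+\tau\int\psi^2d\sigma .
\]
Write $d\nu=\phi(\xi)\phi(\eta)\,d\sigma(\xi)\,d\sigma(\eta)$. For every $\zeta\in\R^{n+1}$,
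\begin{align*}
0&\leq Q\big(\phi\cos(\zeta\cdot\xi)\big)+Q\big(\phi\sin(\zeta\cdot\xi)\big)-Q(\phi)\\
&=\frac12\iint\big(1-\cos(\zeta\cdot(\xi-\eta))\big)\log s\,d\nu ,
\end{align*}
because the terms containing $\tau$ cancel. Averaging over $\zeta$ with a centered Gaussian weight gives
\[
\iint(1-e^{-ts})\log s\,d\nu\geq0\qquad\text{for all }t>0 .
\]
For $0<a<1$ we have $s^a=\frac{a}{\Gamma(1-a)}\int_0^\infty(1-e^{-ts})t^{-1-a}dt$. Hence $\iint s^a\log s\,d\nu\geq0$. Integrating over $a\in(0,1)$, we obtain
\[
\iint(s-1)\,d\nu\geq0 .
\]
Fubini's theorem applies at each step, since $s$ is bounded and $\log s\in L^1(|\nu|)$. Finally, $\nu$ has mass one and $|\xi-\eta|^2=2-2\xi\cdot\eta$. So the last inequality says that $e^{2\Lambda}\big(2-2|\int\xi\phi\,d\sigma|^2\big)\geq1$.
\end{proof}

\subsection{The monotonicity formula}

\begin{theorem}\label{mono}
For every bounded open set $\Omega$, we have on $\R^n\times(0,\infty)$
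\begin{equation}\label{grad}
\ep^2|\nabla_zT|^2\leq1-\frac{2\ep^2}{\varrho^2},
\end{equation}
or equivalently
\begin{equation}\label{HJ}
\frac1\ep\,\partial_\ep\log\varrho\geq\frac1{\varrho^2}+\frac12|\nabla_z\log\varrho|^2 .
\end{equation}
In particular $\varrho(x,\ep)^2-\ep^2$ is nondecreasing in $\ep$.
\end{theorem}

\begin{proof}
Fix $z$, transfer all functions to $\Sn$ by $\xi_z$, and let $K=\Sn\setminus\xi_z(\Omega)$. By Lemma \ref{sphere}, every $\mu\in H^{-n/2}(\Sn)$ of mass one has the form $\mu=\sigma-P_Sv$ with $v\in H^{n/2}(\Sn)$, and $I_S(\mu)=I_0+\|v\|^2$.

The distribution $\mu$ is supported in $K$ if and only if $\langle v,\psi\rangle=\int\psi\,d\sigma$ for all $\psi\in X(\Omega)$. This means that $v-u_z$ is orthogonal to $X(\Omega)$, and then
\[
I_S(\mu)=I_0+T+\|v-u_z\|^2 .
\]
Thus $\omega=\sigma-P_Su_z$ is the unique minimizer of $I_S$ among these distributions, and $I_S(\omega)=I_0+T=\log\frac{\varrho}{2\ep}$. Since $P_S\xi=2n\xi$, \eqref{bub} shows that the barycenter of $\omega$ is
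\begin{equation}\label{bary}
\int\xi\,d\omega=-2n\int u_z\,\xi\,d\sigma=-\ep\nabla_zT .
\end{equation}

Let $A_k$ be the $1/k$-neighborhood of $K$. Averaging $\omega$ over small rotations with a smooth weight, we get smooth functions $\psi_k$ of mass one, supported in $A_k$, with $\psi_k\to\omega$ in $H^{-n/2}$. Choose $\tau_k>0$ with $\tau_k\int\psi_k^2d\sigma\to0$. Let $\Lambda_k$ and $\phi_k$ be given by Lemma \ref{key} for $A_k$ and $\tau_k$. Then
\[
I_S(\phi_k)\leq\Lambda_k\leq I_S(\omega)+o(1).
\]
So $\phi_k$ is bounded in $H^{-n/2}$. Any weak limit has mass one, is supported in $K$, and has energy at most $I_S(\omega)$. Hence $\phi_k\rightharpoonup\omega$, and Lemma \ref{key} yields
\[
\Big|\int\xi\,d\omega\Big|^2\leq1-\tfrac12e^{-2I_S(\omega)}=1-\frac{2\ep^2}{\varrho^2}.
\]
With \eqref{bary} this is \eqref{grad}. To get \eqref{HJ}, insert $\ep\nabla_zT=\ep\nabla_z\log\varrho-(0,\ldots,0,1)$ and expand the square.
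\end{proof}

We can now define, for every $x\in\R^n$,
\[
r(x)=r_\Omega(x)=\lim_{\ep\to0}\varrho(x,\ep)=\inf_{\ep>0}\varrho(x,\ep).
\]
As an infimum of continuous functions, $r$ is upper semicontinuous.

\begin{corollary}\label{curve}
Let $r(x_0)>0$, $p\in\R^n$ and $z(\ep)=(x_0+\frac12\ep^2p,\ep)$. As $\ep\to0$, we have $\varrho(z(\ep))\to r(x_0)$ and
\[
\log\varrho(z(\ep))\geq\log r(x_0)+\frac{\ep^2}{2}\Big(\frac1{r(x_0)^2}-\frac{|p|^2}2\Big)+o(\ep^2).
\]
\end{corollary}

\begin{proof}
By \eqref{grad}, $|T(z(\ep))-T(x_0,\ep)|\leq\ep|p|/2$, which gives the limit. By \eqref{HJ},
\[
\frac1\ep\frac{d}{d\ep}\log\varrho(z(\ep))\geq\frac1{\varrho^2}+\frac12|\nabla_x\log\varrho|^2+p\cdot\nabla_x\log\varrho\geq\frac1{\varrho^2}-\frac{|p|^2}2 .
\]
Now integrate from $0$ to $\ep$.
\end{proof}

\subsection{Expansion at an interior point}

We first recall why $H$ is smooth on an arbitrary open set. Let $V\Subset\Omega$ be open, and let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $\overline V$. Put $L_x=L(\cdot-x)$ and $\psi_x=P((1-\chi)L_x)$. The function $\psi_x(y)$ is smooth on $V\times\R^n$, and $P(\chi L_x)=\delta_x-\psi_x$. Hence the kernel of $\G$ is
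\[
G(x,\cdot)=\chi L_x+\G\psi_x,\qquad x\in V .
\]
It follows that
\[
H(x,y)=\G\psi_x(y)=\int\psi_x\,(\chi L_y+\G\psi_y)
\]
is smooth on $V\times V$. It also follows that $\|\G f\|_{L^\infty(V)}\leq C\|f\|_{L^2(\Omega)}$.

\begin{lemma}\label{expand}
Let $x$ range over a compact subset of $\Omega$, and fix a small $\delta>0$. Uniformly as $\ep\to0$,
\begin{gather}
u_z=U_z+H(x,\cdot)+O(\ep^2)\quad\text{on }B_\delta(x),\label{exp1}\\
\log\varrho(x,\ep)=H(x,x)+\frac{\ep^2}{n-2}\Delta_yH(x,x)+o(\ep^2).\label{exp2}
\end{gather}
In particular $r(x)=e^{H(x,x)}$ in $\Omega$.
\end{lemma}

\begin{proof}
Outside $B=B_\delta(x)$ we have $f_z\leq C\ep^n(1+|y|)^{-2n}$. Therefore, on $B$,
\[
u_z=U_z+\int_BH(\cdot,y)f_z(y)\,dy+O(\ep^n).
\]
Taylor's formula gives \eqref{exp1}, since $f_z$ is radial about $x$. The same identity and \eqref{bub} give
\[
T=\log\frac1\ep-\kappa_n+\iint_{B\times B}H(y,y')f_z(y)f_z(y')\,dy\,dy'+O\big(\ep^n(1+\sqrt T)\big).
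\]
The error is $o(\ep^2)$ because $n\geq3$. Expand $H$ to second order at $(x,x)$. The linear and the mixed terms integrate to zero. By \eqref{bub} and the symmetry of $H$, each variable contributes $\frac{\ep^2}{2(n-2)}\Delta_yH(x,x)+o(\ep^2)$. This proves \eqref{exp2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Compare \eqref{exp2} along the curve $z(\ep)$ with Corollary \ref{curve}. For every $p$ we obtain, at $(x_0,x_0)$,
\[
p\cdot\nabla_yH+\frac{\Delta_yH}{n-2}\geq\frac12e^{-2H}-\frac{|p|^2}4 .
\]
Take $p=-2\nabla_yH(x_0,x_0)$.
\end{proof}

\section{The upper bound for concentrating sequences}

Let $h=e^{n\varphi}$ and $C_n=n\kappa_n-\log c_n$. Set
\begin{equation}\label{Sinf}
J(u)=e^{-n\|u\|^2}\int_\Omega he^{2nu}dx,\qquad S_\infty=e^{C_n}\max_{\overline\Omega}\,h\,r^n .
\end{equation}
The maximum exists by upper semicontinuity, and it is positive.

To $u\in X(\Omega)$ we associate the probability density $f=he^{2nu}1_\Omega/\int_\Omega he^{2nu}$. Its deficit in the logarithmic Hardy--Littlewood--Sobolev inequality (Lemma \ref{HLS}) is
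\[
d(f)=C_n+\int f\log f\,dx-nI(f)\geq0 .
\]
Since $\log\int_\Omega he^{2nu}=2n\int uf-\int f\log(f/h)$, we have the identity
\begin{equation}\label{dual}
\log J(u)=C_n+n\big(E_\Omega(f)-I(f)\big)+\int f\log h\,dx-d(f)-n\|u-\G f\|^2 .
\end{equation}
Fix a ball $D\supset\overline\Omega$. The regular part of its Green function is bounded on $\overline\Omega\times\overline\Omega$, so
\begin{equation}\label{ball}
\G_Df=L\ast f+O(1)\ \text{ on }\Omega,\qquad E_\Omega(f)\leq E_D(f)\leq I(f)+C .
\end{equation}
In particular $J$ is bounded.

\begin{proposition}\label{upper}
If $\|u_k\|\to\infty$, then $\limsup J(u_k)\leq S_\infty$. If moreover $J(u_k)\to S_\infty$, then along a subsequence the associated densities satisfy
\[
d(f_k)\to0,\qquad\|u_k-\G f_k\|\to0,\qquad f_k\rightharpoonup\delta_{x_0},
\]
where $x_0$ maximizes $hr^n$ on $\overline\Omega$.
\end{proposition}

\begin{proof}
We may assume $J(u_k)\geq c$. By \eqref{dual}, \eqref{ball} and \eqref{proj}, the three quantities
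\[
d(f_k),\qquad\|u_k-\G f_k\|,\qquad\|\G_Df_k-\G f_k\|
\]
are bounded. Pass to a subsequence along which $f_k$ converges weakly to a measure. If this measure is not a Dirac mass, Lemma \ref{spread} and the bound on $d(f_k)$ show that $\int f_k\log f_k$ and $I(f_k)$ are bounded. Then $\|u_k\|$ is bounded by \eqref{ball}, a contradiction. So $f_k\rightharpoonup\delta_{x_0}$ with $x_0\in\overline\Omega$.

Fix $\delta>0$. The mass of $f_k$ outside $B_{\delta/2}(x_0)$ tends to zero. By Jensen's inequality, as in \cite{BM}, $e^{L\ast f_k}$ is therefore bounded in each $L^p(\Omega\setminus B_\delta(x_0))$, $p<\infty$, for large $k$. Since $u_k-\G_Df_k$ is bounded in $X(D)$, \eqref{adams} and \eqref{ball} give the same for $e^{u_k}$. As $\int_\Omega he^{2nu_k}\geq ce^{n\|u_k\|^2}$, we get
\[
\|f_k\|_{L^2(\Omega\setminus B_\delta(x_0))}\leq Ce^{-n\|u_k\|^2}.
\]
Also $E_\Omega(f_k)^{1/2}\leq\|u_k\|+C$. So replacing $f_k$ by $f_k1_{B_\delta(x_0)}$ changes $E_\Omega(f_k)$ and $I(f_k)$ by $o(1)$. The point $x_0$ is interior to $\Omega_\delta=\Omega\cup B_{2\delta}(x_0)$. By \eqref{proj} and the continuity of the regular part for $\Omega_\delta$,
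\[
\limsup_{k\to\infty}\big(E_\Omega(f_k)-I(f_k)\big)\leq\log r_{\Omega_\delta}(x_0)\leq\log\varrho_{\Omega_\delta}(x_0,\ep)
\]
for every $\ep>0$.

By Lemma \ref{synth}, the spaces $X(\Omega_\delta)$ decrease to $X(\Omega)$ as $\delta\to0$. The orthogonal projections then converge strongly, so $\varrho_{\Omega_\delta}(x_0,\ep)\to\varrho_\Omega(x_0,\ep)$. Letting $\delta\to0$ and then $\ep\to0$, we find that the upper limit above is at most $\log r(x_0)$. Both assertions now follow from \eqref{dual}.
\end{proof}

For a continuous function $g$ put
\[
J_g(u)=J(u)+e^{-n\|u\|^2}\int_\Omega hg(u)\,dx .
\]

\begin{corollary}\label{criterion}
Let $g(t)=o(e^{2n|t|})$ as $|t|\to\infty$. Then $J_g(u)-J(u)\to0$ as $\|u\|\to\infty$. If $\sup J_g>S_\infty$, the supremum is attained.
\end{corollary}

\begin{proof}
For each $\eta>0$ we have $|g(t)|\leq\eta e^{2n|t|}+C_\eta$, and $J(\pm u)\leq C$. This gives the first claim. If $\sup J_g>S_\infty$, a maximizing sequence is bounded by Proposition \ref{upper}. Along a subsequence it converges weakly and almost everywhere. By \eqref{adams} and Vitali's theorem, the integrals $\int_\Omega h(e^{2nu_k}+g(u_k))$ converge to the integral for the limit, which is positive. The norm is weakly lower semicontinuous, so the limit is an extremal.
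\end{proof}

\section{The test function}

Let $x_0\in\overline\Omega$ maximize $hr^n$. It may be a boundary point. Our test function is $u_z$, with
\[
z=(x,\ep),\qquad x=x_0+\tfrac12\ep^2\nabla\varphi(x_0).
\]
By Corollary \ref{curve}, $\log\varrho(z)$ is bounded as $\ep\to0$. Hence $T=\log\frac1\ep+O(1)$ and $e^{-n\|u_z\|^2}=O(\ep^n)$.

\begin{lemma}\label{test}
We have $J(u_z)\geq S_\infty\big(1+\frac n2\mu\ep^2+o(\ep^2)\big)$, where
\[
\mu=\frac1{r(x_0)^2}+\frac{\Delta\varphi(x_0)}{n-2}+\frac{|\nabla\varphi(x_0)|^2}2 .
\]
\end{lemma}

\begin{proof}
Let $B=B_\delta(x)$ be a small ball on which $\varphi$ is defined, and let $f=f_z1_B/\int_Bf_z$. By Jensen's inequality,
\begin{align*}
\log\int_Bhe^{2nu_z}&\geq2n\int u_zf-\int f\log f+n\int f\varphi\\
&=2nT-\int f_z\log f_z+n\int f\varphi+O\Big(\ep^n\log\frac1\ep\Big).
\end{align*}
By \eqref{bub}, $nT-\int f_z\log f_z=C_n+n\log\varrho(z)$. Taylor's formula gives
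\[
\int f\varphi=\varphi(x_0)+\frac{\ep^2}2\Big(|\nabla\varphi(x_0)|^2+\frac{\Delta\varphi(x_0)}{n-2}\Big)+o(\ep^2).
\]
Corollary \ref{curve} with $p=\nabla\varphi(x_0)$ now yields
\[
\log\Big(e^{-nT}\int_Bhe^{2nu_z}\Big)\geq\log S_\infty+\frac n2\mu\ep^2+o(\ep^2).
\]
Since $u_z=0$ almost everywhere outside $\Omega$, the set $B\setminus\Omega$ contributes only $O(e^{-nT})=O(\ep^n)$ to the expression in parentheses.
\end{proof}

\begin{lemma}\label{lower}
Suppose that $\ep\to0$, $\operatorname{dist}(x,\Omega)\to0$, and $\log\varrho(z)$ stays bounded. Then for every $p<\infty$,
\[
\int_\Omega e^{p|u_z-U_z|}(1+f_z)\,dy\leq C_p,\qquad\int_\Omega e^{(2n-2)|u_z|}dy\leq C\ep^{2-n}.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(D)$ equal to $1$ near $\overline\Omega$. Put $v=\chi U_z$ and $W=u_z-v\in X(D)$. We have $Pv=f_z-\psi$, where $\psi=P((1-\chi)U_z)$ is uniformly bounded on $D$. Also $\int Wf_z=\log\varrho(z)+O(\ep^n)$ is bounded. Therefore
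\begin{align*}
\|W\|^2&=T-\langle v,u_z\rangle-\langle v,W\rangle\\
&=\int\psi\,(v+2W)-\int Wf_z\leq C+C\|W\| ,
\end{align*}
and $\|W\|$ is bounded. The first estimate follows from \eqref{adams} and from Beckner's inequality \eqref{beck}.

On $\Omega$ we have $|U_z|\leq U_z+C$, so
\[
e^{(2n-2)|u_z|}\leq C\ep^{2-n}\Big(1+\frac{|y-x|^2}{\ep^2}\Big)e^{(2n-2)|W|}f_z .
\]
The factor in parentheses is bounded in $L^{5/4}(f_z\,dy)$, because $n\geq3$. H\"older's inequality gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The scalar curvature of $e^{2\varphi}|dx|^2$ is
\[
-(n-1)e^{-2\varphi}\big(2\Delta\varphi+(n-2)|\nabla\varphi|^2\big).
\]
So the hypothesis gives $\mu\geq r(x_0)^{-2}>0$. For each $\eta>0$ we have $|g(t)|\leq\eta e^{(2n-2)|t|}+C_\eta$, and Lemma \ref{lower} gives
\[
|J_g(u_z)-J(u_z)|\leq C\eta\ep^2+C_\eta\ep^n .
\]
By Lemma \ref{test}, $J_g(u_z)>S_\infty$ for small $\ep$. Corollary \ref{criterion} completes the proof.
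\end{proof}

\section{Nonexistence of extremals}

In this section $h=1$ and $\Omega$ is Lipschitz. If $x\in\partial\Omega$ and $\ep$ is small, the exterior cone condition shows that $K=\Sn\setminus\xi_z(\Omega)$ contains a cap of fixed size. The minimal energy $\log\frac{\varrho}{2\ep}$ of $K$ is then bounded above. Thus $r=0$ on $\partial\Omega$, and all maximum points of $r$ are interior. We show that the gain of order $\ep^2$ in Lemma \ref{test} cannot be improved.

\begin{lemma}\label{local}
Let $0<q<2n$. Assume that $\|u_k\|\to\infty$ and $J(u_k)\geq S_\infty$. Along a subsequence there are $\ep_k\to0$ such that
\[
J(u_k)\leq S_\infty+C\ep_k^2,\qquad e^{-n\|u_k\|^2}\int_\Omega e^{qu_k}dx\geq c\,\ep_k^{2n-q}.
\]
\end{lemma}

\begin{proof}
The conclusions of Proposition \ref{upper} hold, with $x_0\in\Omega$.

\emph{Step 1: $u_k$ is close to a projected bubble.} By Hersch's lemma \cite{He}, there is $z_k'=(x_k',\ep_k')$ such that the image $\phi_k\sigma$ of $f_k\,dx$ under $\xi_{z_k'}$ has barycenter zero. Every cap of a fixed small radius then has mass at most $2/3$. Since $d(f_k)\to0$, \eqref{defS} and Lemma \ref{spread} show that $\int\phi_k\log\phi_k\,d\sigma$ is bounded.

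Along a subsequence $\phi_k\rightharpoonup\phi$ in $L^1$, and $I_S(\phi_k)\to I_S(\phi)$ by Lemma \ref{spread}. The entropy is lower semicontinuous, so $\phi$ has deficit zero. It also has barycenter zero, hence $\phi=1$ by Lemma \ref{HLS}. By Lemma \ref{sphere},
\[
\|\G f_k-u_{z_k'}\|^2\leq I(f_k-f_{z_k'})=I_S(\phi_k-1)\to0 .
\]
So $\|u_k-u_{z_k'}\|\to0$. Moreover $f_k-f_{z_k'}\to0$ as distributions, and therefore $z_k'\to(x_0,0)$.

Now minimize $\|u_k-u_z\|$ over the ball $|z-z_k'|\leq\ep_k'/2$. On its boundary, \eqref{exp1} and scale invariance give
\[
\|u_z-u_{z_k'}\|^2=I(f_z-f_{z_k'})+o(1)\geq c .
\]
So the minimum is attained at an interior point $z=(x,\ep)$, where we drop the index $k$. The remainder $w=u_k-u_z$ tends to zero in norm and is orthogonal to $\nabla_zu_z$. By \eqref{bub}, this means that $\int w\,\xi\,d\sigma=0$ after transfer by $\xi_z$.

\emph{Step 2: the expansion.} Put $\bar w=\int wf_z=\langle w,u_z\rangle$ and $v=u_z-U_z-\log\varrho(z)$. Since $\|u_k\|^2=T+2\bar w+\|w\|^2$, we have
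\begin{equation}\label{Jexp}
J(u_k)=e^{C_n}\varrho(z)^ne^{-n\|w\|^2}\int_\Omega e^{2nv}e^{2n(w-\bar w)}f_z\,dy .
\end{equation}
By Lemma \ref{expand}, $v=H(x,\cdot)-H(x,x)+O(\ep^2)$ on $B_\delta(x)$. Outside this ball $f_z\leq C\ep^n$. So Taylor's formula and Lemma \ref{lower} give
\[
\int_\Omega e^{4nv}f_z\,dy\leq1+C\ep^2 .
\]
The function $w-\bar w$ contains only spherical harmonics of degree at least two. Hence $\int(w-\bar w)^2d\sigma\leq\|w\|^2/(2n(n+1))$. Using \eqref{beck} to bound the cubic remainder, we get
\[
\int e^{4n(w-\bar w)}d\sigma\leq1+\frac{4n}{n+1}\|w\|^2+C\|w\|^3 .
\]
Apply the Cauchy--Schwarz inequality in \eqref{Jexp}, and use \eqref{exp2} and $\frac{2n}{n+1}\leq\frac n2$. For large $k$ this gives
\[
\log J(u_k)\leq\log S_\infty+C\ep^2-\frac n3\|w\|^2 ,
\]
which proves the first estimate.

Since $J(u_k)\geq S_\infty$, it also gives $\|w\|\leq C\ep$. So $|\bar w|\leq\sqrt T\|w\|\to0$, and $e^{-n\|u_k\|^2}\geq c\ep^n$. On $B_\ep(x)$ we have $u_z\geq\log\frac1\ep-C$, and the mean of $|w|$ over this ball is at most $C\int|w|\,d\sigma\leq C$. Jensen's inequality gives $\int_{B_\ep(x)}e^{qu_k}\geq c\ep^{n-q}$, and the second estimate follows.
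\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
The case $q<2n-2$ is contained in Theorem \ref{exist}. Let $2n-2\leq q<2n$. The function $S(\alpha)$ is nonincreasing, and $S(\alpha)\geq S_\infty$ by Lemma \ref{test} and Corollary \ref{criterion}. Define
\[
\alpha^\ast=\sup\{\alpha:S(\alpha)>S_\infty\}.
\]
Lemma \ref{test} provides one function with $J(u)>S_\infty$, so $\alpha^\ast>0$. For $\alpha<\alpha^\ast$, the supremum is attained by Corollary \ref{criterion}.

If $S(\alpha)$ is attained, then testing with its extremal gives $S(\alpha')>S(\alpha)\geq S_\infty$ for all $\alpha'<\alpha$. So $\alpha\leq\alpha^\ast$. Hence for $\alpha>\alpha^\ast$ the supremum equals $S_\infty$ and is not attained.

Suppose finally that $\alpha^\ast=\infty$. Then there are $u_k$ with
\[
J(u_k)-k\,e^{-n\|u_k\|^2}\int_\Omega e^{qu_k}dx>S_\infty .
\]
Along a bounded subsequence the left side would tend to $-\infty$, by Jensen's inequality. So $\|u_k\|\to\infty$, and Lemma \ref{local} gives $ck\ep_k^{2n-q}\leq C\ep_k^2$. This is impossible, because $2n-q\leq2$.
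\end{proof}

\section{Blow up analysis}

We now prove Theorem \ref{blow}. By Lemma \ref{quant}, along a subsequence $u_k\to G(x_0,\cdot)$ locally uniformly in $\overline\Omega\setminus\{x_0\}$, for some $x_0\in\Omega$. By Fatou's lemma $\int_\Omega e^{2nu_k}\to\infty$. Hence $f_k=e^{2nu_k}1_\Omega/\int_\Omega e^{2nu_k}$ converges weakly to $\delta_{x_0}$. Define $x_k\to x_0$ and $\ep_k\to0$ by
\begin{equation}\label{scale}
\max_\Omega f_k=f_k(x_k)=c_n\ep_k^{-n},
\end{equation}
and put $F_k(x)=\ep_k^nf_k(x_k+\ep_kx)$. Then $F_k\leq c_n$ and $\int F_k=1$. Fix a ball $B=B_\delta(x_0)\Subset\Omega$. Since $\Omega$ is smooth, $H$ is smooth on $\overline B\times\overline\Omega$.

\begin{lemma}\label{decay}
We have $F_k\to f_{(0,1)}$ locally uniformly. Moreover $F_k(x)\leq C(1+|x|)^{-2n+1/2}$ whenever $x_k+\ep_kx\in\overline B$.
\end{lemma}

\begin{proof}
For such $x$, the representation $u_k=\rho_k\G f_k$ gives
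\begin{equation}\label{rep}
\log\frac{F_k(x)}{c_n}=2n\rho_k\int\log\frac{|y|}{|x-y|}\,F_k(y)\,dy+R_k(x),
\end{equation}
with $|R_k|\leq C$ and $|\nabla R_k|\leq C\ep_k$. Hence $|\nabla\log F_k|\leq C$. Any locally uniform limit $F$ is integrable, solves $P\log F=2nF$, and has Lipschitz logarithm. Its maximum is $c_n$, attained at $0$. By Lemma \ref{class}, $F=f_{(0,1)}$.

Given $\eta>0$, we can therefore choose $R\geq1$ with $\int_{B_R}F_k\geq1-\eta$ for large $k$. Let $|x|\geq2R$. For $|y|\leq R$ the kernel in \eqref{rep} is at most $\log(2R/|x|)$. For all $y$ it is at most $\log(1+|x|)+\log^+\frac1{|x-y|}$. Thus
\[
\log F_k(x)\leq-2n\rho_k(1-2\eta)\log|x|+C_\eta ,
\]
and it remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
Since $u_k$ is bounded on $\Omega\setminus B$, the values of $f_k$ there are comparable to its values on $\partial B$. By Lemma \ref{decay} they are $O(\ep_k^{n-1/2})=o(\ep_k^2)$.

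Let $\bar x$ be the barycenter of $f_k1_B$. As $n\geq4$, Lemma \ref{decay} and dominated convergence give
\begin{equation}\label{mom}
\begin{gathered}
\int_B(x-\bar x)_i(x-\bar x)_jf_k\,dx=\frac{\delta_{ij}}{n-2}\ep_k^2+o(\ep_k^2),\\
\int_B|x-\bar x|^3f_k\,dx=O(\ep_k^3).
\end{gathered}
\end{equation}
We compute $M_k=\int_B(x-\bar x)\cdot\nabla u_k\,f_k\,dx$ in two ways. First, $\nabla f_k=2nf_k\nabla u_k$, so integration by parts gives
\[
M_k=-\tfrac12+o(\ep_k^2).
\]
Second, insert $u_k=\rho_k\G f_k$ and symmetrize the logarithmic term in $x$ and $y$. This gives
\[
\frac{M_k}{\rho_k}=-\frac12+\iint_{B\times B}(x-\bar x)\cdot\nabla_xH(x,y)f_k(x)f_k(y)\,dx\,dy+o(\ep_k^2).
\]
Expand $\nabla_xH$ to first order at $(\bar x,\bar x)$. The constant term and the term linear in $y-\bar x$ contribute nothing, by the choice of $\bar x$. By \eqref{mom} and the symmetry of $H$, the double integral equals $\frac{\ep_k^2}{n-2}\Delta_yH(x_0,x_0)+o(\ep_k^2)$. Comparing the two values of $M_k$ gives the equality in \eqref{rate}. The inequality follows from Theorem \ref{mass}.

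An unbounded sequence of solutions with $\rho_k\leq1$ would have $\rho_k\to1$ along a subsequence, by Lemma \ref{quant}. This contradicts \eqref{rate}. So all solutions with $0\leq\rho\leq1$ lie inside a fixed ball of $C(\overline\Omega)$. On this ball, the Leray--Schauder degree of
\[
u\mapsto u-\rho\,\G\Big(\frac{e^{2nu}}{\int_\Omega e^{2nu}}\Big)
\]
equals $1$ for $0\leq\rho\leq1$. By the stability of the degree, it still equals $1$ for $\rho$ slightly larger than $1$.
\end{proof}

\section{Appendix}

\subsection{Logarithmic energy on the sphere}

The first lemma records the spectrum of the logarithmic kernel and the conformal invariance of the energy; see \cite{B,CL}.

\begin{lemma}\label{sphere}
Let $P_S$ act on spherical harmonics of degree $\ell\geq0$ as multiplication by
\[
\lambda_\ell=\frac{2\,\ell(\ell+1)\cdots(\ell+n-1)}{(n-1)!}.
\]
On harmonics of degree $\ell\geq1$, integration against $\log\frac1{|\xi-\eta|}\,d\sigma(\eta)$ is multiplication by $1/\lambda_\ell$. Thus $I_S$ extends continuously to $H^{-n/2}(\Sn)$, and $I_S(P_Sv)=\int vP_Sv\,d\sigma=:\|v\|^2$. Transfer by $\xi_z$ preserves $\|\cdot\|$ on compactly supported functions in $H^{n/2}(\R^n)$, and carries $I$ to $I_S$ on densities of mass zero.
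\end{lemma}

\begin{lemma}[Beckner \cite{B}, Carlen--Loss \cite{CL}]\label{HLS}
For $v\in H^{n/2}(\Sn)$,
\begin{equation}\label{beck}
\log\int e^{2nv}d\sigma\leq2n\int v\,d\sigma+n\|v\|^2 .
\end{equation}
Let $f$ be a probability density on $\R^n$ with finite entropy and finite logarithmic moment, and let $\phi\sigma$ be its image under $\xi_z$. Then
\begin{equation}\label{defS}
d(f)=\int\phi\log\phi\,d\sigma-n\big(I_S(\phi)-I_0\big).
\end{equation}
The right side is nonnegative for every probability density $\phi$ of finite entropy. It vanishes only when $\phi$ is the Jacobian of a M\"obius transformation. Among these densities, only $\phi=1$ has barycenter zero.
\end{lemma}

The next lemma is a standard improvement for densities which are spread out.

\begin{lemma}\label{spread}
Consider probability densities $f$ on a fixed bounded subset of $\R^n$.

(i) If $\sup_x\int_{B_\delta(x)}f\leq\theta<1$, then $nI(f)\leq\theta'\int f\log f+C$, where $\theta'<1$ and $C$ do not depend on $f$.

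(ii) If $f_k\rightharpoonup f$ in $L^1$ and $\int f_k\log f_k\leq C$, then $I(f_k)\to I(f)$.

The same statements hold for $I_S$ on $\Sn$.
\end{lemma}

\begin{proof}
For $0<a<n$, Young's inequality gives
\[
af(y)L(x-y)\leq f(y)\log^+f(y)+|x-y|^{-a}.
\]
Multiply by $f(x)$ and integrate over $|x-y|<\delta$. We get
\[
a\iint_{|x-y|<\delta}L(x-y)f(x)f(y)\leq\Big(\sup_y\int_{B_\delta(y)}f\Big)\int f\log^+f+C\delta^{n-a}.
\]
For (i), take $a\in(n\theta,n)$. In (ii) the sequence is uniformly integrable, so the right side tends to zero with $\delta$, uniformly in $k$. Away from the diagonal the kernel is continuous. The proof on $\Sn$ is the same.
\end{proof}

\subsection{Other known results}

\begin{lemma}[{Hedberg, Netrusov; \cite[Theorems 9.1.3 and 10.1.1]{AH}}]\label{synth}
A function $u\in H^{n/2}(\R^n)$ belongs to $X(\Omega)$ if and only if, for every multi-index $\beta$ with $|\beta|<n/2$, the derivative $D^\beta u$ vanishes $(\frac n2-|\beta|,2)$-quasi-everywhere outside $\Omega$. Since a point is null for all these capacities,
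\[
\bigcap_{\delta>0}X\big(\Omega\cup B_\delta(x_0)\big)=X(\Omega).
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 1]{MP}; \cite{RW} for $n=4$}]\label{quant}
Let $n$ be even, let $\Omega$ be a smooth bounded domain, and let $u_k$ solve \eqref{mf} with $0<\rho_k\leq C$. Along a subsequence, one of the following holds.

(i) $u_k$ converges in $C^{n-1}(\overline\Omega)$.

(ii) $\rho_k$ tends to a positive integer $N$, and there are $N$ distinct points $x^{(i)}\in\Omega$ such that $u_k\to\sum_iG(x^{(i)},\cdot)$ in $C^{n-1}_{loc}(\overline\Omega\setminus\{x^{(1)},\ldots,x^{(N)}\})$.
\end{lemma}

\begin{lemma}[Lin \cite{Lin}, Wei--Xu \cite{WX}]\label{class}
Let $n$ be even. If $F>0$ is continuous and integrable, $P\log F=2nF$ in $\R^n$, and $\log F=o(|x|^2)$ at infinity, then $F=f_z$ for some $z$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{A} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. 128 (1988), 385--398.

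\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{B} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, \emph{A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description}, Comm. Math. Phys. 143 (1992), 501--525.

\bibitem{CL} E. Carlen and M. Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992), 90--104.

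\bibitem{CC} L. Carleson and S.-Y. A. Chang, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. 110 (1986), 113--127.

\bibitem{CCL} S.-Y. A. Chang, C.-C. Chen and C.-S. Lin, \emph{Extremal functions for a mean field equation in two dimension}, in Lectures on Partial Differential Equations, International Press, 2003, 61--93.

\bibitem{ChLin} C.-C. Chen and C.-S. Lin, \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. 55 (2002), 728--771.

\bibitem{CJLZ} L. Chen, R. Jiang, G. Lu and M. Zhu, \emph{A complete characterization of the existence of extremals for the Trudinger--Moser inequality on $\R^2$ under sharp $L^p$-perturbations}, arXiv:2608.09060.

\bibitem{CLZ} L. Chen, G. Lu and M. Zhu, \emph{Existence and nonexistence of extremals for critical Adams inequalities in $\R^4$ and Trudinger--Moser inequalities in $\R^2$}, Adv. Math. 368 (2020), 107143.

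\bibitem{CD} W. Chen and S. Deng, \emph{Sharp Adams concentration levels on smooth bounded domains and optimal stability powers on balls}, arXiv:2612.46796.

\bibitem{DM} A. DelaTorre and G. Mancini, \emph{Improved Adams-type inequalities and their extremals in dimension $2m$}, arXiv:1711.00892.

\bibitem{F} M. Flucher, \emph{Extremal functions for the Trudinger--Moser inequality in 2 dimensions}, Comment. Math. Helv. 67 (1992), 471--497.

\bibitem{FGM} M. Flucher, A. Garroni and S. M\"uller, \emph{Concentration of low energy extremals: identification of concentration points}, Calc. Var. Partial Differential Equations 14 (2002), 483--516.

\bibitem{GGS} F. Gazzola, H.-C. Grunau and G. Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

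\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{LW} C.-S. Lin and J. Wei, \emph{Sharp estimates for bubbling solutions of a fourth order mean field equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007), 599--630.

\bibitem{LY} G. Lu and Y. Yang, \emph{Adams' inequalities for bi-Laplacian and extremal functions in dimension four}, Adv. Math. 220 (2009), 1135--1170.

\bibitem{MT} G. Mancini and P.-D. Thizy, \emph{Non-existence of extremals for the Adimurthi--Druet inequality}, J. Differential Equations 266 (2019), 1051--1072.

\bibitem{Ma} L. Martinazzi, \emph{Fractional Adams--Moser--Trudinger type inequalities}, Nonlinear Anal. 127 (2015), 263--278.

\bibitem{MP} L. Martinazzi and M. Petrache, \emph{Asymptotics and quantization for a mean-field equation of higher order}, Comm. Partial Differential Equations 35 (2010), 443--464.

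\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{RW} F. Robert and J. Wei, \emph{Asymptotic behavior of a fourth order mean field equation with Dirichlet boundary condition}, Indiana Univ. Math. J. 57 (2008), 2039--2060.

\bibitem{S} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. 20 (1984), 479--495.

\bibitem{Sb} I. J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. 44 (1938), 522--536.

\bibitem{WX} J. Wei and X. Xu, \emph{Classification of solutions of higher order conformally invariant equations}, Math. Ann. 313 (1999), 207--228.

\end{thebibliography}

\end{document}
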